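\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\uH}{\overline H}
\newcommand{\lH}{\underline H}
\newcommand{\per}{\operatorname{Per}_s}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Uniform continuity of nonlocal minimal graphs over Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular a domain must be for all nonlocal minimal graphs over it, with continuous exterior data, to be uniformly continuous. A modulus of continuity $\varpi$ of the normal is sufficient exactly when $\int_0^1\varpi(r)r^{-1-s}\,dr<\infty$. In particular Lipschitz regularity is not enough, which answers a question of Dipierro, Savin and Valdinoci.

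More generally, we characterize the boundary points of an arbitrary Lipschitz domain at which every local minimal graph has a limit. It follows that uniform continuity holds over a convex domain if and only if the nonlocal mean curvature of the domain is continuous, and that it holds over every planar polygon.

The proofs use a comparison principle for Lipschitz barriers and a reduction to an obstacle problem in the base of the cylinder.
\end{abstract}

\subjclass[2020]{49Q05, 35R11, 53A10}
\keywords{Nonlocal minimal graphs, Lipschitz domains, boundary behavior, obstacle problem.}

\maketitle

\section{Introduction}

We study the boundary behavior of the graphs that minimize the fractional perimeter in a cylinder.

Fix $n\ge2$ and $s\in(0,1)$. Following \cite{CRS}, the $s$-perimeter of $E\subseteq\R^{n+1}$ in an open set $U$ is
$$\per(E,U):=\I(E\cap U,E^c)+\I(U\setminus E,E\setminus U),\qquad \I(A,B):=\iint_{A\times B}\frac{dX\,dY}{|X-Y|^{n+1+s}}.$$
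The set $E$ is $s$-minimal in $U$ if, for every bounded open $U'\subseteq U$, the quantity $\per(E,U')$ is finite and is the least among the sets that agree with $E$ outside $U'$.

Throughout, $\omega\subset\R^n$ is a bounded open set with Lipschitz boundary and $\Omega:=\omega\times\R$. Given a continuous $u:\R^n\to\R$, exactly one $s$-minimal set in $\Omega$ agrees with the subgraph of $u$ outside $\Omega$. It is the subgraph of a function $v$ which is bounded and smooth in $\omega$ (see Section~\ref{S2}). We call $v$ the $s$-minimal graph with datum $u$.
\medskip

Dipierro, Savin and Valdinoci \cite[Theorem~1.1]{DSV} proved that, if $\partial\omega$ is of class $C^{1,1}$, then the minimizer is a subgraph and $v$ is uniformly continuous in $\omega$. (Their $2s$ and $n$ are our $s$ and $n+1$.) They asked whether this survives with less regularity, for instance for Lipschitz domains. The subgraph property now follows from the rearrangement inequality of Cozzi and Lombardini \cite{CL}. What remains of the question is whether
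\begin{equation}\label{UC}\tag{UC}
\mbox{for every continuous datum $u$, the function $v$ is uniformly continuous in $\omega$.}
\end{equation}
Equivalently, $v(x)$ should have a limit as $\omega\ni x\to x_0$, for each $x_0\in\partial\omega$. Because of boundary stickiness \cite{DSV17}, this limit need not be $u(x_0)$. The known proofs of \eqref{UC}, in \cite{DSV} and \cite[Theorem~1.11]{CL}, rest on the regularity theory for smooth obstacles of \cite{CDS}.

Our first result gives the exact threshold. By a modulus we mean a bounded, continuous, concave, nondecreasing function $\varpi\not\equiv0$ on $[0,\infty)$ with $\varpi(0)=0$. A boundary is of class $C^{1,\varpi}$ if it is locally a graph whose gradient has modulus of continuity $C\varpi$.

\begin{theorem}\label{T:Dini}
Let $\varpi$ be a modulus.
\begin{itemize}
\item[(i)] If $\int_0^1\varpi(r)r^{-1-s}\,dr<\infty$, then \eqref{UC} holds whenever $\partial\omega$ is of class $C^{1,\varpi}$.
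\item[(ii)] If the integral diverges, there is a convex $\omega$ with boundary of class $C^{1,\varpi}$ such that, for almost every $x_0\in\partial\omega$, some $s$-minimal graph with datum in $C^\infty_c(\R^n)$ has no limit at $x_0$.
\end{itemize}
In particular, \eqref{UC} holds in all $C^{1,\alpha}$ domains if and only if $\alpha>s$.
\end{theorem}

This comes from a geometric criterion. For $F\subseteq\R^N$ and $x\in\partial F$, the nonlocal mean curvature is
$$H_F(x):=\mathrm{p.v.}\int_{\R^N}\frac{\chi_{F^c}(y)-\chi_F(y)}{|x-y|^{N+s}}\,dy.$$
We write $H_F\le\lambda$ in $U$ if the inequality holds at every point of $\partial F\cap U$ at which $F$ has an exterior tangent ball. We define $H_F\ge\lambda$ in $U$ in the same way, with interior balls. The \emph{upper} and \emph{lower curvatures} at a boundary point $x_0$ are
$$\uH_F(x_0):=\inf\{\lambda\in\R:\ H_F\le\lambda\mbox{ in a neighborhood of }x_0\},\qquad
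\lH_\omega(x_0):=\inf_F\uH_F(x_0).$$
The last infimum is over the sets $F\subseteq\omega$ with $x_0\in\partial F$ that are Lipschitz epigraphs near $x_0$, in some direction. Clearly $-\infty\le\lH_\omega\le\uH_\omega\le+\infty$.

\begin{theorem}\label{T:curv}
Let $x_0\in\partial\omega$.
\begin{itemize}
\item[(i)] If $\lH_\omega(x_0)=\uH_\omega(x_0)>-\infty$, then every $s$-minimal graph with continuous datum has a limit at $x_0$.
\item[(ii)] If $\lH_\omega(x_0)<\uH_\omega(x_0)$, then there are data $u\in C^\infty_c(\R^n)$, arbitrarily small in $L^\infty$, for which $v$ has no limit at $x_0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:convex}
If $\omega$ is convex, then \eqref{UC} holds if and only if $H_\omega:\partial\omega\to(0,+\infty]$ is continuous.
\end{corollary}

Theorem~\ref{T:curv} leaves out only the points where $\uH_\omega=-\infty$, such as reentrant corners. The next criterion covers all points.

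A \emph{local graph at} $x_0\in\partial\omega$ is a locally bounded function $v:\R^n\to\R$ whose subgraph is $s$-minimal in $(\omega\cap B_r(x_0))\times\R$ for some $r>0$, and whose restriction to $\omega^c$ is continuous at $x_0$. Graphs with continuous datum are local graphs at every boundary point.

Fix coordinates in which $\omega$ is a Lipschitz epigraph near $x_0$. A \emph{trapping pair at} $x_0$ consists of two sets $F_1\subseteq F_2\subseteq\omega$, both Lipschitz epigraphs near $x_0$ in these coordinates, such that
\begin{gather}
\mbox{$x_0\in\partial F_1$, and $F_2\ne\omega$ in every neighborhood of $x_0$,}\label{trap1}\\
\mbox{$H_{F_1}\le\lambda_1$ in $B_r(x_0)$ and $H_{F_2}\ge\lambda_2$ in $\omega\cap B_r(x_0)$, for some $\lambda_1<\lambda_2$ and $r>0$.}\label{trap2}
\end{gather}
The absence of such pairs is a strict maximum principle for the obstacle problem in $\R^n$ with obstacle $\omega^c$.

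\begin{theorem}\label{T:pair}
Every local graph at $x_0$ has a limit as $\omega\ni x\to x_0$ if and only if there is no trapping pair at $x_0$.
\end{theorem}

Both behaviors do occur at points where $\uH_\omega=-\infty$.

\begin{theorem}\label{T:poly}
Property \eqref{UC} holds in every polygon $\omega\subset\R^2$, convex or not.
\end{theorem}

\begin{theorem}\label{T:ex}
There are a Lipschitz domain $\omega\subset\R^3$, a point $x_0\in\partial\omega$ with $\uH_\omega(x_0)=-\infty$, and a datum $u\in C^\infty_c(\R^3)$ for which $v$ has no limit at $x_0$.
\end{theorem}

Theorem~\ref{T:poly} contrasts with the local theory, where variational solutions of prescribed mean curvature problems can be discontinuous at a nonconvex corner \cite{LM}. It does not extend to polyhedra. Suppose that, near a vertex of $\omega\subset\R^3$, the complement is a pyramid over a nonconvex polygon. Then $\omega$ has an interior ball at the vertex, while $H_\omega=+\infty$ along a convex edge ending there, so Theorem~\ref{T:curv}(ii) applies.

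One point is left open. Where $\uH_\omega=-\infty$, a trapping pair yields a local graph without a limit, but we do not know whether it always yields one over the whole of $\omega$.
\medskip

The closest earlier work is \cite{DSV23}. It shows that $v$ attains a locally constant datum at outward singularities no better than $C^{1,s}$, and that $v$ may jump at points touched from inside by a $C^{1,\alpha}$ set with $\alpha>s$. That paper does not address the existence of the limit, but the example in Theorem~\ref{T:Dini}(ii) interlaces these two kinds of points, and Lemma~\ref{L:stick} is a variant of \cite[Theorem~1.5]{DSV23}. We refer to \cite{DSV26} for finer regularity of the trace over smoother domains, and to \cite{SMP} for the interior strict maximum principle.

Our proofs use no regularity theory for the obstacle problem. The main tool, Proposition~\ref{P:comp}, replaces the supconvolutions of \cite{DSV} by supconvolutions of variable radius, an idea due to Caffarelli \cite{Caf}. It combines them with an $L^1$--$L^\infty$ argument in the manner of \cite{CS}.
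\medskip

Section~\ref{S2} fixes the notation and Section~\ref{S3} contains two comparison principles. Theorems~\ref{T:pair} and~\ref{T:curv} are proved in Sections~\ref{S4} and~\ref{S5}, and Theorem~\ref{T:Dini} and Corollary~\ref{C:convex} in Section~\ref{S6}. Sections~\ref{S7} and~\ref{S8} are devoted to Theorems~\ref{T:poly} and~\ref{T:ex}.

\section{Notation and known results}\label{S2}

The dimension $N$ is either $n$ or $n+1$, and $K_x(y):=|x-y|^{-N-s}$. Sets are identified up to null sets. Accordingly, $\overline E$ is the set of points all of whose neighborhoods meet $E$ in positive measure, and $\partial E=\overline E\cap\overline{E^c}$. Epigraphs and subgraphs of Lipschitz functions are taken open.

If $E$ has an exterior ball at $x$, then $H_E(x)=2\int(\chi_P-\chi_E)K_x\in(-\infty,+\infty]$ for a tangent half-space $P$. The case of an interior ball is symmetric. Hence
$$H_{F\times\R}(x,t)=c_*H_F(x),\qquad c_*:=\int_\R(1+\tau^2)^{-\frac{n+1+s}2}\,d\tau.$$
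The identity
\begin{equation}\label{change}
H_{E'}(x)=H_E(x)+2\int(\chi_E-\chi_{E'})K_x
\end{equation}
holds for the truncated integrals, and we use it in the limit whenever this is well defined. If $E=E'$ near $x$, the last term is a smooth function near $x$.

A layer $\{|y_N-f(y')|\le a\}$ meets a ball of radius $r$ in measure at most $Car^{N-1}$. Integrals of $K_x$ over layers will be estimated by summing this bound over dyadic annuli. We also set
$$\|A\|_\rho:=\rho^s\int_A\frac{dy}{(\rho+|y|)^{N+s}}=\|A/\rho\|_1,\qquad\|A\|:=\|A\|_1.$$

We use the following known facts.

\step{Viscosity inequality and density} \cite[Theorems 4.1 and 5.1]{CRS}. Let $U$ be open, and suppose that
\begin{equation}\label{var}
\I(A,E)<\infty\quad\mbox{and}\quad\I(A,E)\le\I(A,E^c\setminus A)
\end{equation}
for every bounded $A\subseteq U\setminus E$. Then $H_E\ge0$ in $U$, and there is $c_0>0$ such that
\begin{equation}\label{D}
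|B_r(y)\setminus E|\ge c_0r^N\quad\mbox{whenever $y\in\overline{E^c}$ and $B_r(y)\subseteq U$.}
\end{equation}
If $E$ is $s$-minimal in $\Omega$, this applies to $E$ when $U\setminus E\subseteq\Omega$. It applies to $E^c$ when $U\cap E\subseteq\Omega$, and then $H_E\le0$ in $U$. Note that Lipschitz epigraphs also satisfy \eqref{D}.

\step{Half-spaces} \cite[Corollary 5.3]{CRS}. Half-spaces are $s$-minimal. An $s$-minimal set in a bounded Lipschitz domain which lies between two parallel half-spaces outside the domain lies between them everywhere.

\step{Graphs} \cite[Theorems 1.3, 1.4 and 1.10]{CL}, \cite{CC}. If $u$ is locally bounded, there is a unique function $v$, bounded in $\omega$ and equal to $u$ in $\omega^c$, whose subgraph is $s$-minimal in $\Omega$. A function whose subgraph is $s$-minimal in $U\times\R$ is smooth in $U$. Finally, any $s$-minimal set in $\Omega$ with this exterior datum lies between two horizontal half-spaces inside $\Omega$, by \cite[Lemma~3.3]{DSV}. It is therefore a subgraph, by \cite[Theorem~1.9]{CL}.

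\section{Two comparison principles}\label{S3}

Both results of this section say that an inclusion which almost holds in measure, and which is strict somewhere, holds exactly in a smaller ball. The first one is variational, and its proof is related to that of the density estimate in \cite{CRS}.

\begin{lemma}\label{L:var}
For each $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that both $E_1^c$ and $E_2$ satisfy \eqref{var} for every $A\subseteq(E_1\setminus E_2)\cap B_\rho$. If $\|E_2\setminus E_1\|_\rho\ge\epsilon$ and $\|E_1\setminus E_2\|_\rho\le\delta$, then $E_1\cap B_{\rho/2}\subseteq E_2$.
\end{lemma}

\begin{proof}
We may take $\rho=1$. Let $D:=E_1\setminus E_2$ and $A\subseteq D\cap B_1$. We add the two inequalities \eqref{var} and cancel the finite terms $\I(A,E_1\cap E_2)$ and $\I(A,E_1^c\cap E_2^c)$. This gives
\begin{equation}\label{self}
\epsilon|A|\le\I(A,E_2\setminus E_1)\le\I(A,D\setminus A).
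\end{equation}
Suppose that $D$ has a density point $z\in B_{1/2}$. Set $m(r):=|D\cap B_r(z)|$ and $q:=N/(1-s)>N+s$. Fix a small $\eta>0$, and take $\delta$ so small that $m(1/2)<\eta16^{-q}$. There is a largest $r\in(0,1/2]$ with $m(r)\ge\eta r^q$. It satisfies $r<1/16$, and $m(t)\le\eta t^q$ for $t\in[r,1/2]$.

Apply \eqref{self} to $A=D\cap B_t(z)$ and average over $t\in(r,2r)$. The set of $t$ for which $\partial B_t(z)$ separates $x$ from $y$ has measure at most $|x-y|$. Hence
\begin{align*}
\epsilon\,m(r)&\le\frac1r\int_{D\cap B_{2r}(z)}\int_{D\cap B_{4r}(z)}\frac{dy\,dx}{|x-y|^{N+s-1}}+Cm(2r)\int_{D\setminus B_{4r}(z)}K_z\\
&\le Cm(2r)\Big(r^{-1}m(4r)^{\frac{1-s}N}+\eta+\delta\Big)\le Cm(r)\Big(\eta^{\frac{1-s}N}+\delta\Big).
\end{align*}
This is impossible if $\eta$ and $\delta$ are small.
\end{proof}

In the second principle one of the sets is a Lipschitz epigraph, and in exchange the smallness condition is linear.

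\begin{proposition}\label{P:comp}
Given $L\ge1$ and $c_0>0$, there is $\delta=\delta(N,s,L,c_0)>0$ with the following property. Let $G$ coincide in $B_{2\rho}$ with $\{x_N>\phi(x')\}$, where $\phi$ is $L$-Lipschitz and $|\phi(0)|\le\rho$. Let $|\lambda|\le\rho^{-s}$ and $\epsilon\in\R$. Assume that
$$H_G\le\lambda\ \mbox{ in }B_\rho,\qquad H_E\ge\lambda+\epsilon\ \mbox{ in }G\cap B_\rho,$$
that $E$ satisfies \eqref{D} in $G\cap B_\rho$, and that
\begin{equation}\label{small}
\|G\setminus E\|_\rho<\delta\min\big\{1,\ \epsilon\rho^s+\|E\setminus G\|_\rho\big\}.
\end{equation}
Then $G\cap B_{\rho/2}\subseteq E$.

Moreover, if $(G\setminus E)\cap B_\rho$ is contained in the subgraph $U$ of an $L$-Lipschitz function of $x'$, then the inequality $H_G\le\lambda$ is needed only in $U\cap B_\rho$.
\end{proposition}

\begin{proof}
We take $\rho=1$. Let $G'$ be the whole epigraph of $\phi$, and set
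$$E':=(E\cap G\cap B_2)\cup(G'\setminus B_2),\qquad A:=G'\setminus E'=(G\setminus E)\cap B_2.$$
The function $q(x):=2\int(\chi_G-\chi_{G'})K_x$ satisfies $|q|+|\nabla q|\le C$ in $B_1$. By \eqref{change}, $H_{G'}\le\lambda+q$ in $B_1$, while in $G'\cap B_1$
$$H_{E'}\ge\lambda+q+\epsilon+2\|E\setminus G\|-C\|G\setminus E\|\ge\lambda+q+\epsilon',\qquad\epsilon':=\tfrac12\big(\epsilon+\|E\setminus G\|\big)>0.$$
Also $\|A\|<\delta\min\{1,2\epsilon'\}$. We may assume that $\|A\|>0$.

Let $e:=e_N$, $d(y):=y_N-\phi(y')$ and $\theta:=1/(4L)$. Then
\begin{equation}\label{depth}
d\big(x+t(e+\theta w)\big)\ge d(x)+t/2\qquad\mbox{for $t\ge0$ and $|w|\le1$.}
\end{equation}

\step{Step 1: the contact inequality.} Suppose that
\begin{equation}\label{setting}
z\in\overline A,\quad h:=d(z)>0,\quad B_r(z)\subseteq B_1,\quad d\le M\mbox{ in }\overline A\cap B_r(z),\quad M\le c_1r,
\end{equation}
where $c_1$ is a small constant. We claim that there are a point $y_0\in\overline A\cap B_{r/4}(z)$ and a set $\tilde G$ such that
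\begin{gather}
d(y)\ge\frac h4-\frac{CM}r|y-y_0|\qquad\mbox{for all }y\in\tilde G,\label{tilde}\\
\epsilon'+\int_{E'\setminus\tilde G}K_{y_0}\le CMr^{-1-s}+C\|A\|r^{-N-s}.\label{contact}
\end{gather}

Set $\kappa:=128M/r^2$. For $0<k\le3M$ let
$$\psi_k(x):=k+\kappa|x-z|^2,\qquad\Phi_{k,w}(x):=x+\psi_k(x)(e+\theta w),$$
and let $Q_k$ be the compact set of the points $\Phi_{k,w}(x)$ with $x\in\overline{G'}$, $|x-z|\le r/2$ and $|w|\le1$. Then $Q_k\subseteq G'\cap B_r(z)$, and $Q_{3M}$ misses $\overline A$ by \eqref{depth}. On the other hand, $z=\Phi_{k,0}(z-he)$ for $k=h-\kappa h^2\ge h/2$. So there is a largest $k\in[h/2,3M)$ for which $Q_k$ meets $\overline A$, say at $y_0=\Phi_{k,\nu}(x_0)$.

Write $\psi:=\psi_k$, $h_0:=\psi(x_0)$ and $p:=\nabla\psi(x_0)$. By \eqref{depth}, $h/2\le h_0\le2M$. Therefore
$$|x_0-z|\le r/8,\qquad|p|\le32M/r,\qquad|p|^2\le4\kappa h_0.$$
Since $k$ is maximal, the open balls
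$$B^x:=B_{\theta\psi(x)}\big(x+\psi(x)e\big),\qquad x\in\overline{G'}\cap B_{r/2}(z),$$
miss $\overline A$, and so they lie in $E'$. Thus $|\nu|=1$, and $B^{x_0}$ is an interior ball for $E'$ at $y_0\in G'$.

The function $|y_0-x-\psi(x)e|-\theta\psi(x)$ is nonnegative on $\overline{G'}$ near $x_0$. It is smooth near $x_0$ and vanishes at $x_0$, with nonzero gradient. Hence $x_0\in\partial G'$, and $G'$ has an exterior ball there. We use the inequality for $H_G$ only at this point. In the situation of the last assertion we have $y_0\in\overline U$, so $x_0=y_0-h_0(e+\theta\nu)\in U$.

Choose a positive multiple $T$ of a rotation such that
$$T^t\nu=\nu+(\theta+\nu\cdot e)p,\qquad|T-I|\le C|p|,$$
and set $\tilde G:=y_0+T(G'-x_0)$. Since $y_0+T\xi=x_0+\xi+h_0(e+\theta\nu)+(T-I)\xi$, inequality \eqref{tilde} follows from \eqref{depth}. Moreover
$$H_{\tilde G}(y_0)=|T|^{-s}H_{G'}(x_0)\le\lambda+q(y_0)+CM/r.$$
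Comparing with the inequality for $H_{E'}(y_0)$ through \eqref{change}, we obtain
\begin{equation}\label{pre}
\epsilon'+2\int_{E'\setminus\tilde G}K_{y_0}\le\frac{CM}r+2\int_{\tilde G\setminus E'}K_{y_0}.
\end{equation}

To bound the last integral, let $0<|\xi|\le r/4$, $x:=x_0+\xi$ and $y:=y_0+T\xi$. Then
$$y-x-\psi(x)e=\theta h_0\nu+\zeta-\kappa|\xi|^2e,\qquad\zeta:=(T-I)\xi-(p\cdot\xi)e.$$
The choice of $T$ gives $\nu\cdot\zeta=\theta p\cdot\xi$, and $|\zeta|^2\le C\kappa h_0|\xi|^2$. Consequently
$$|y-x-\psi(x)e|\le\theta h_0+\nu\cdot\zeta+\frac{|\zeta|^2}{2\theta h_0}+\kappa|\xi|^2\le\theta\psi(x)+C\kappa|\xi|^2.$$
So $|y-\Phi_{k,w}(x)|\le C\kappa|\xi|^2$ for some $|w|<1$. As $\Phi_{k,w}-\mathrm{id}$ is $\frac12$-Lipschitz in $B_r(z)$, we have $y=\Phi_{k,w}(\tilde x)$ for some $\tilde x\in B_{r/2}(z)$ with $|\tilde x-x|\le C\kappa|\xi|^2$. If $d(x)>C\kappa|\xi|^2$, for a larger $C$, then $\tilde x\in G'$ and $y\in B^{\tilde x}\subseteq E'$.

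It follows that $(\tilde G\setminus E')\cap B_{r/5}(y_0)$ lies in the image under $\xi\mapsto y_0+T\xi$ of the layer $\{0<d(x_0+\xi)\le C\kappa|\xi|^2\}$. It therefore contributes at most $C\kappa r^{1-s}=CMr^{-1-s}$ to \eqref{pre}.

Outside $B_{r/5}(y_0)$ we use $\tilde G\setminus E'\subseteq A\cup(\tilde G\setminus G')$. The set $A$ contributes at most $C\|A\|r^{-N-s}$. By \eqref{tilde}, $\tilde G\setminus G'$ lies in the layer $\{-CM|y-y_0|/r\le d(y)\le0\}$, which contributes at most $CMr^{-1-s}$. This proves \eqref{contact}.

\step{Step 2: an $L^1$--$L^\infty$ bound.} We show that, for a large constant $\Lambda$,
$$S:=\sup_{z\in\overline A\cap B_{3/4}}d(z)\big(\tfrac34-|z|\big)^{N-1}\le\Lambda\|A\|.$$
Suppose not. Pick $z$ at which the value exceeds $S/2$, and let $h:=d(z)$ and $r:=\frac12(\frac34-|z|)$. Then $d\le M:=2^Nh$ in $\overline A\cap B_r(z)$, and
\begin{equation}\label{mass}
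\|A\|\le2^N\Lambda^{-1}hr^{N-1}.
\end{equation}
Since $B_{ch}(z)\subseteq G'\cap B_1$, the density estimate \eqref{D} gives $h^N\le C\|A\|$. Hence $(h/r)^{N-1}\le C/\Lambda$, and \eqref{setting} holds for large $\Lambda$.

Let $\tau>0$ be small. By \eqref{tilde}, the set $\{0<d<h/8\}\cap B_{\tau r}(y_0)$ is disjoint from $\tilde G$. If $\Lambda$ is large depending on $\tau$, this set has measure at least $ch(\tau r)^{N-1}$, and by \eqref{mass} at least half of it lies in $E'$. Then \eqref{contact} and \eqref{mass} give $c\tau^{-1-s}hr^{-1-s}\le Chr^{-1-s}$, which is false for small $\tau$.

\step{Step 3: conclusion.} By Step 2, $d\le M:=C\|A\|\le C\delta$ in $\overline A\cap B_{5/8}$. If $\overline A\cap G'\cap B_{1/2}$ contained a point $z$, then \eqref{setting} would hold with $r=1/8$. Then \eqref{contact} would give $\epsilon'\le C\|A\|\le C\delta\epsilon'$, which is impossible for small $\delta$.
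\end{proof}

\begin{corollary}\label{C:point}
Let $G$ be a Lipschitz epigraph near $x_0\in\partial G$. Suppose that $H_E\ge\mu$ and \eqref{D} hold in $G\cap B_r(x_0)$ for some $r>0$. If
$$\int_{G\setminus E}K_{x_0}<\infty\qquad\mbox{and}\qquad\uH_G(x_0)+2\int(\chi_G-\chi_E)K_{x_0}<\mu,$$
then $G\subseteq E$ near $x_0$.
\end{corollary}

\begin{proof}
Let $x_0=0$. There are real numbers $\lambda>\uH_G(0)$ and $\epsilon>0$ such that, for all small $r$,
$$\lambda+2\epsilon+2\int_{B_r^c}(\chi_G-\chi_E)K_0<\mu,\qquad\int_{(G\setminus E)\cap B_r}K_0<\delta\epsilon.$$
Let $E':=(E\cap B_r)\cup(G\setminus B_r)$. For small $\rho$, \eqref{change} gives $H_{E'}\ge\lambda+\epsilon$ in $G\cap B_\rho$. Also $\|G\setminus E'\|_\rho<\delta\epsilon\rho^s$. So Proposition~\ref{P:comp} applies.
\end{proof}

\section{Reduction to the base and proof of Theorem \ref{T:pair}}\label{S4}

We write the points of $\R^{n+1}$ as $X=(x,t)=(x',x_n,t)$, and set $\C_L:=\{z\in\R^n:z_n\ge L|z'|\}$. To pass from $\R^{n+1}$ to $\R^n$ we project along the rotations about the axis $\{x_n=-1,\ t=0\}$:
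$$\pi(X):=(x',\pi_n(X)),\qquad\pi_n(X):=\sqrt{(1+x_n)^2+t^2}-1.$$
Note that $t^2/4\le\pi_n(X)-x_n\le t^2$ in $B_{1/2}$.

\begin{lemma}\label{L:red}
Let $Z\subseteq\R^n$ and $E\subseteq Z\times\R$. Assume that $0\in\overline E$ and $E\cap B_{2R}\subseteq\{x_n\ge-L|x'|\}$, where $R<1/4$. Define
\begin{equation}\label{env}
f(y'):=\min_{X\in\overline E\cap\overline{B_R}}\big(\pi_n(X)+2L|y'-x'|\big),\qquad F:=\big(\{y_n>f(y')\}\cap B_\rho\big)\cup(Z\setminus B_\rho).
\end{equation}
Then $f$ is Lipschitz and $f(0)=0$. If $y=(y',f(y'))$ and $X=(x,t)$ attains the minimum, then $y-x\in\C_{2L}$, and $X\to0$ as $y\to0$.

Furthermore, let $\epsilon>0$, let $R$ be small depending on $\epsilon$, and let $\rho$ be small depending on $\epsilon$ and $R$. If $y$ is close enough to $0$ and $F$ has an exterior ball at $y$, then $E$ has an exterior ball at $X$ and
$$c_*H_F(y)\le H_E(X)+\epsilon.$$
\end{lemma}

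\begin{proof}
Testing with $X=0$ gives $f(y')\le2L|y'|$. At a minimum point,
$$f(y')\ge x_n+t^2/4+2L|y'-x'|\ge L|x'|+t^2/4-2L|y'|.$$
The first assertions follow.

Let $z:=y-\pi(X)$, so that $z_n=2L|z'|$. Let $\mathcal O$ be the rotation about the axis that sends $(\pi(X),0)$ to $X$. The rigid motion $\Psi(w,\tau):=\mathcal O(w-z,\tau)$ sends $(y,0)$ to $X$, and it tends to the identity as $y\to0$. Set $E^*:=\Psi^{-1}(E)$.

For $(w,\tau)\in\overline{E^*}\cap B_{R/2}$ we may test $f(w')$ with the point $\Psi(w,\tau)$. Since $\pi\circ\mathcal O=\pi$, we find
\begin{equation}\label{bent}
f(w')\le\pi_n(w-z,\tau)+2L|z'|\le w_n+\tau^2.
\end{equation}
Thus $E^*$ has an exterior ball at $(y,0)$, and by \eqref{change}
$$c_*H_F(y)\le H_E(X)+2\int_{E^*\setminus(F\times\R)}K_{(y,0)}.$$
We split the last integral into three parts.
\begin{itemize}
\item The part with $|w|<\rho$ inside $B_{R/2}$ lies in the layer $\{f(w')-\tau^2\le w_n\le f(w')\}$, by \eqref{bent}. It contributes at most $CR^{1-s}$.
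\item The part with $|w|<\rho$ outside $B_{R/2}$ contributes at most $C\rho^nR^{-n-s}$.
\item The part with $|w|\ge\rho$ lies in $\Psi^{-1}(Z\times\R)\setminus(Z\times\R)$ and stays away from the singularity. Its contribution tends to $0$ as $y\to0$.
\end{itemize}
The sum is less than $\epsilon/2$ under the stated smallness conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pair}]
Let $x_0=0$, and let $\omega=\{x_n>\phi(x')\}$ near $0$, with $\phi$ an $L$-Lipschitz function and $L\ge1$.

\step{A graph without a limit produces a trapping pair.} Let $v$ be a local graph whose lower and upper limits at $0$, from $\omega$, are $a<b$. Replacing $v$ by $-v$ if necessary, we assume that $b>v(0)$. Choose $t_2<t_1$ in the interval $(\max\{a,v(0)\},b)$, and set
$$E_i:=\{t<v(x)-t_i\},\qquad Z:=\{v>(t_1+t_2)/2\}.$$
Then $E_1\subseteq E_2$, the difference $E_2\setminus E_1$ has infinite measure, and $0\in\overline{E_1}\cap\overline{E_2^c}$. Fix $r_0$ so small that, in $B_{4r_0}$, the set $\Omega$ is the epigraph of $\phi$, both $E_i$ are $s$-minimal in $\Omega\cap B_{4r_0}$, and
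$$E_1\subseteq Z\times\R\subseteq E_2\subseteq\Omega.$$

Let $V=(z,\tau)$ be small, with $z\in\C_L$. Then $(E_1+V)\cap B_{r_0}\subseteq\Omega$, so $(E_1+V)^c$ and $E_2$ satisfy \eqref{var} for the subsets of $((E_1+V)\setminus E_2)\cap B_{r_0}$. Moreover $E_1+V\to E_1$ locally in measure as $V\to0$. Lemma~\ref{L:var} therefore gives $(E_1+V)\cap B_{r_0/2}\subseteq E_2$ for all such small $V$. Integrating this inclusion over an open set of vectors $V$, we find $r_1\in(0,r_0)$ such that
\begin{equation}\label{sep}
\tilde x-x\notin\operatorname{int}\C_L\qquad\mbox{whenever }(x,t)\in\overline{E_1}\cap B_{r_1}\mbox{ and }(\tilde x,\tilde t)\in\overline{E_2^c}\cap B_{r_1}.
\end{equation}
In particular $E_2^c\cap B_{r_1}\subseteq\{x_n\le L|x'|\}$.

Now set
$$E_i':=(E_i\cap B_{r_0})\cup\big((Z\times\R)\setminus B_{r_0}\big),\qquad q_i(X):=2\int_{B_{r_0}^c}(\chi_{E_i}-\chi_{Z\times\R})K_X.$$
Then $H_{E_1'}\le q_1$ in $B_{r_0}$, $H_{E_2'}\ge q_2$ in $\Omega\cap B_{r_0}$, and $q_1(0)<q_2(0)$. Fix $\epsilon$ with $0<4\epsilon<q_2(0)-q_1(0)$.

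We apply Lemma~\ref{L:red}, with $2R<r_1$, to $E_1'\subseteq Z\times\R$. We also apply it, after reversing the direction $e_n$ and with the same $R$ and $\rho$, to $(E_2')^c\subseteq Z^c\times\R$, and we take the complement of the resulting set. We obtain sets $F_1$ and $F_2$ which equal $Z$ outside $B_\rho$, and which in $B_\rho$ are the epigraphs of Lipschitz functions $f_1$ and $f_2$ vanishing at $0$.

Each point of the graph of $f_1$ lies in $x+\C_{2L}$ for some $(x,t)\in\overline{E_1}\cap B_{r_1}$. Each point of the graph of $f_2$ lies in $\tilde x-\C_{2L}$ for some $(\tilde x,\tilde t)\in\overline{E_2^c}\cap B_{r_1}$. So \eqref{sep} gives $f_2\le f_1$.

Also, by \eqref{env}, $f_2(x')\ge x_n$ whenever $(x,0)\in\overline{E_2^c}\cap B_R$. This applies to all $x\in\partial\omega$ near $0$, so $F_2\cap B_\rho\subseteq\omega$ if $\rho$ is small. It also applies to the points of $\omega$ where $v<t_2$, which accumulate at $0$. Thus \eqref{trap1} holds.

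Finally, if a point of the graph of $f_2$ near $0$ lies in $\omega$, then so does the corresponding $\tilde x$. Lemma~\ref{L:red} therefore gives, near $0$,
$$c_*H_{F_1}\le q_1(0)+2\epsilon,\qquad c_*H_{F_2}\ge q_2(0)-2\epsilon\quad\mbox{in }\omega.$$
Replacing $Z$ by $\omega$ outside $B_\rho$ adds the same continuous function to both curvatures. After this change $(F_1,F_2)$ is a trapping pair.

\step{A trapping pair produces a graph without a limit.} We have $\int_{\omega^c}K_0=\int_{F_1}K_0=\infty$. Hence we can subtract any constant from both curvatures at $0$, by adding to both sets a part of $\omega^c$, or by removing from both a part of $F_1$, at positive distance from $0$. So we may assume, for some small $\epsilon,R>0$, that
$$H_{F_1}\le-\epsilon\ \mbox{ in }B_R,\qquad H_{F_2}\ge\epsilon\ \mbox{ in }\omega\cap B_R,$$
where $F_1\subseteq F_2$ everywhere and the sets are unchanged in $B_{2R}$.

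Let $\omega_r:=\omega\cap\{|x'|<r,\ |x_n|<2Lr\}$, with $r$ small, and let $M>R$. Let $E=\{t<v\}$ be $s$-minimal in $\omega_r\times\R$, with datum $M$ on $F_1$ and $-M$ on $F_1^c$. Then $v$ is a local graph at $0$, and $E$ differs from $F_1\times\R$ only in $(\omega_r\times\R)\cup\{|t|\ge M\}$. In particular
$$\|(F_1\times\R)\setminus E\|_R+\|E\setminus(F_2\times\R)\|_R\to0\qquad\mbox{as $r\to0$ and $M\to\infty$.}$$
Inside $B_R$, both of these sets lie in $\omega_r\times\R$. Hence, by Section~\ref{S2}, $E$ has nonnegative curvature and satisfies \eqref{D} in $(F_1\times\R)\cap B_R$, and the same is true of $E^c$ in $(F_2^c\times\R)\cap B_R$.

We apply Proposition~\ref{P:comp} to $F_1\times\R$ and $E$. We also apply it to $F_2^c\times\R$ and $E^c$, in the direction $-e_n$, using its last assertion with $U=\Omega$. For small $r$ and large $M$ we obtain
$$F_1\times\R\subseteq E\subseteq F_2\times\R\qquad\mbox{in }B_{R/2}.$$
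Near $0$, then, $v\ge R/4$ in $F_1$ and $v\le-R/4$ in $\omega\setminus\overline{F_2}$. By \eqref{trap1}, $v$ has no limit at $0$.
\end{proof}

\section{Upper and lower curvatures and proof of Theorem \ref{T:curv}}\label{S5}

We take $x_0=0$. First we produce graphs that detach from their datum.

\begin{lemma}\label{L:stick}
If $\lH_\omega(0)<+\infty$ and $\eta\in(0,1)$, there is $u\in C^\infty_c(\R^n)$ with $|u|\le\eta$ such that $\limsup_{\omega\ni x\to0}v(x)>u(0)$.
\end{lemma}

\begin{proof}
Take $u_j\in C_c^\infty(B_{1/j})$ with $-\eta\le u_j\le0$ and $u_j(0)=-\eta$. Let $E_j$ be the corresponding minimizers, $P:=\{t<0\}$ and $\Omega':=\omega\times(-1,1)$. The boundaries $\partial E_j$ lie in $\{-\eta\le t\le0\}$.

Replacing the exterior part of $E_j$ by that of $P$ changes $\per(\cdot,\Omega')$ by at most
$$\I\big(\Omega',(B_{1/j}\setminus\omega)\times(-1,0)\big),$$
which tends to $0$. So the modified sets form a minimizing sequence in $\Omega'$ for the exterior datum $P$, whose only minimizer is $P$. By compactness and lower semicontinuity, $E_j\to P$ in measure.

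Let $F\subseteq\omega$ be a Lipschitz epigraph near $0\in\partial F$ with $H_F\le\lambda$ near $0$, and let $G:=F\times\R$. Center the norms at the point $(0,-\eta/2)$. For small $\rho$,
$$\lim_{j\to\infty}\|G\setminus E_j\|_\rho\le C(\rho/\eta)^s,\qquad\lim_{j\to\infty}\|E_j\setminus G\|_\rho\ge c.$$
Thus \eqref{small} holds, with $\epsilon=-c_*\lambda$, if we take first $\rho$ small and then $j$ large. By Proposition~\ref{P:comp}, $G\subseteq E_j$ near $(0,-\eta/2)$. The upper limit of the graph at $0$ is therefore at least $-\eta/2>u_j(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:curv}]
(i) By Theorem~\ref{T:pair}, it suffices to exclude a trapping pair. If $(F_1,F_2)$ is one, the sets $(F_1\cap B_r)\cup(\omega\setminus B_r)$ are admissible in the definition of $\lH_\omega(0)$. Using \eqref{change} and letting $r\to0$, we get
$$\lH_\omega(0)+2\int_{\omega\setminus F_1}K_0\le\lambda_1.$$
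Since $\lH_\omega(0)=\uH_\omega(0)>-\infty$, both terms on the left are finite, and
$$\uH_\omega(0)+2\int_{\omega\setminus F_2}K_0\le\lambda_1<\lambda_2.$$
Corollary~\ref{C:point} gives $\omega\subseteq F_2$ near $0$, which contradicts \eqref{trap1}.

(ii) Here $\lH_\omega(0)<+\infty$ and $\uH_\omega(0)>-\infty$. Take $u$ as in Lemma~\ref{L:stick}, let $E$ be the subgraph of $v$, and suppose that $v$ has a limit $\ell$ at $0$. Then $\ell>u(0)$. Set
$$J(t):=2\int(\chi_\Omega-\chi_E)K_{(0,t)}=2\int\big(\chi_\Omega(Y)-\chi_E(Y+te_{n+1})\big)K_0(Y)\,dY.$$
If $u(0)<t<\ell$, then $E=\Omega$ near $(0,t)$. Hence $J(t)$ is finite and $H_E\le0$ near $(0,t)$. By \eqref{change},
$$c_*\uH_\omega(0)+J(t)\le0.$$
The last integrand in $J(t)$ is nondecreasing in $t$. Letting $t\uparrow\ell$, we find that $J(\ell)$ converges absolutely and that $c_*\uH_\omega(0)+J(\ell)\le0$.

Choose an admissible $F\subseteq\omega$ with $\uH_F(0)<\uH_\omega(0)$, and let $G:=F\times\R$. Since $G\subseteq\Omega$,
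$$\int_{G\setminus E}K_{(0,\ell)}<\infty,\qquad\uH_G(0,\ell)+2\int(\chi_G-\chi_E)K_{(0,\ell)}<0.$$
By Corollary~\ref{C:point}, $G\subseteq E$ near $(0,\ell)$. Then the upper limit of $v$ at $0$ exceeds $\ell$, a contradiction.
\end{proof}

\section{Dini and convex domains, and proofs of Theorem \ref{T:Dini} and Corollary \ref{C:convex}}\label{S6}

\begin{lemma}\label{L:Dini}
Suppose that $\omega$ is of class $C^{1,\varpi}$ near $0\in\partial\omega$, with $\int_0^1\varpi(r)r^{-1-s}\,dr<\infty$. Then $\lH_\omega(0)=\uH_\omega(0)=H_\omega(0)\in\R$.
\end{lemma}

\begin{proof}
Let $\omega=\{x_n>\phi(x')\}$ near $0$, and set $\sigma(\rho):=\int_0^\rho\varpi(r)r^{-1-s}\,dr$. Comparison with the tangent half-space shows that $B_\rho(x)$ contributes at most $C\sigma(\rho)$, in absolute value, to $H_\omega(x)$, uniformly for $x\in\partial\omega$ near $0$. So $H_\omega$ is finite and continuous near $0$, and $\uH_\omega(0)\le H_\omega(0)$.

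Now let $F\subseteq\omega$ with $0\in\partial F$, and let $\phi_j$ be mollifications of $\phi$. Let $y_j$ minimize $x_n-\phi_j(x')+|x'|^2$ over the part of $\overline F$ in a small closed ball. Since $x_n-\phi(x')+|x'|^2$ has a strict minimum there at $0$, we have $y_j\to0$. At $y_j$ the set $F$ is touched from outside by a smooth graph, whose gradient has modulus $C\varpi$ uniformly in $j$. Using also $F\subseteq\omega$, we get
$$H_F(y_j)\ge\int_{B_\rho(y_j)^c}(\chi_{\omega^c}-\chi_\omega)K_{y_j}-C\sigma(\rho).$$
Letting $j\to\infty$ and then $\rho\to0$ gives $\uH_F(0)\ge H_\omega(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dini}]
Part (i) follows from Lemma~\ref{L:Dini} and Theorem~\ref{T:curv}(i).

For (ii), let $\{a_k\}_{k\ge1}$ be dense in $\R$, and define
$$\Psi(t):=\int_0^t\sum_k2^{-k}\varpi\big((\tau-a_k)_+\big)\,d\tau,\qquad\Theta(x):=|x|^2+\Psi(x_1),\qquad\omega:=\{\Theta<1\}.$$
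The function $\Psi$ is convex, and $\Psi'$ has modulus $\varpi$ because $\varpi$ is subadditive. So $\omega$ is bounded, strictly convex and of class $C^{1,\varpi}$.

Let $x\in\partial\omega$ have $x_1=a_k$ and lie off the $x_1$-axis, so that $\nabla\Theta(x)$ is not parallel to $e_1$. By the concavity of $\varpi$,
$$\Theta(x+\xi)\ge1+\nabla\Theta(x)\cdot\xi+2^{-k-1}\xi_1\varpi(\xi_1)\qquad\mbox{for }\xi_1>0.$$
Hence, if $P$ is the tangent half-space, $P\setminus\omega$ meets $B_{2r}(x)\setminus B_r(x)$ in measure at least $c_xr^n\varpi(r)$ for small $r$. Thus $H_\omega(x)=+\infty$.

Such points are dense in $\partial\omega$, so $\uH_\omega\equiv+\infty$. On the other hand, by Alexandrov's theorem $\omega$ has an interior ball at almost every boundary point, and at those points $\lH_\omega<+\infty$. We conclude by Theorem~\ref{T:curv}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:convex}]
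By convexity, $\omega$ has an exterior ball at every $x\in\partial\omega$, and each sphere centered at $x$ contributes a nonnegative amount to $H_\omega(x)$. So $H_\omega$ is a supremum of continuous functions, and it is lower semicontinuous. It is therefore continuous at $x_0$ exactly when $H_\omega(x_0)=\uH_\omega(x_0)$. By Theorem~\ref{T:curv}, it remains to show that $\lH_\omega(x_0)=H_\omega(x_0)$. Let $x_0=0$.

Every $F\subseteq\omega$ with $0\in\partial F$ has an exterior ball at $0$. Hence $\uH_F(0)\ge H_F(0)\ge H_\omega(0)$, and $\lH_\omega(0)\ge H_\omega(0)$.

For the opposite inequality we may assume that $H_\omega(0)<\infty$. Then the tangent cone at $0$ is a half-space. So near $0$ we have $\omega=\{x_n>\phi(x')\}$, where $\phi\ge0$ is convex, $\phi(x')=o(|x'|)$, and $\phi(x')|x'|^{-n-s}$ is integrable. If $\phi$ vanishes near $0$, we conclude by Lemma~\ref{L:Dini}. Otherwise, since $\phi$ is subharmonic,
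$$m(r):=\max_{|x'|\le r}\phi\le Cr^{1-n}\int_{|x'|<2r}\phi,$$
and hence $\int_0^{r_0}m(r)r^{-2-s}\,dr<\infty$ for small $r_0$. The function
$$\varpi(r):=\int_0^{r_0}\min\{1,r/\tau\}\,\frac{m(\tau)}{\tau^2}\,d\tau$$
is a modulus. It satisfies $\int_0^1\varpi(r)r^{-1-s}\,dr<\infty$, and $r\varpi(r)\ge\frac38m(r)$ for $r<r_0/2$. So $\psi(x'):=6\int_0^{|x'|}\varpi$ is of class $C^{1,\varpi}$, and $\psi\ge\phi$ near $0$.

Let $F_r:=(\{x_n>\psi\}\cap B_r)\cup(\omega\setminus B_r)\subseteq\omega$. As in the proof of Lemma~\ref{L:Dini}, $H_{F_r}$ is continuous near $0$. Therefore
$$\lH_\omega(0)\le H_{F_r}(0)\le H_\omega(0)+2\int_{\{0\le x_n\le\psi\}\cap B_r}K_0,$$
and the last term tends to $0$ with $r$.
\end{proof}

\section{Reentrant corners and proof of Theorem \ref{T:poly}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T:poly}]
In the interior of an edge we use Lemma~\ref{L:Dini} and Theorem~\ref{T:curv}(i). At a convex vertex, $\lH_\omega\ge H_\omega=+\infty$ as in the previous proof, and Theorem~\ref{T:curv}(i) applies again. It remains to consider a reentrant vertex at $0$, near which $\omega$ coincides with
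$$W:=\{x_2>-m|x_1|\},\qquad m>0.$$
By Theorem~\ref{T:pair}, it suffices to derive a contradiction from the existence of a trapping pair $F_i=\{x_2>f_i(x_1)\}$.

Replace $f_i$ by $\min\{f_i,\,-m|x_1|+\Lambda(r-|x_1|)_+\}$, with $\Lambda$ large and $r$ small, and $F_i$ by the whole epigraph of this function. The sets are unchanged near $0$, and $F_2\setminus F_1$ can only shrink. By \eqref{change}, condition \eqref{trap2} persists with new constants. So we may assume that $F_1\subseteq F_2\subseteq W$ are entire Lipschitz epigraphs.

A \emph{blow-up} $(A_1,A_2)$ is a locally uniform limit of $(F_1/\rho_j,F_2/\rho_j)$ with $\rho_j\to0$; the convergence also holds in $\|\cdot\|$. Unless otherwise stated, Proposition~\ref{P:comp} is applied with $E=F_2$ and $G\cap B_\rho\subseteq W$.

\step{Step 1. If $S=\{x_2>\min\{m_1x_1,m_2x_1\}\}$ with $-m\le m_1<m_2\le m$, then}
\begin{equation}\label{sector}
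\liminf_{\rho\to0}\|S\setminus F_2\|_\rho>0.
\end{equation}
The sectors $S'$ with $S\subseteq S'\subseteq W$ have opening larger than $\pi$. Comparison with the tangent half-plane gives $H_{S'}\le-c\rho^{-s}$ in $B_\rho$, with $c\in(0,1)$ independent of $S'$ and $\rho$. By Proposition~\ref{P:comp}, there is $\delta_1>0$ such that
$$\liminf_{\rho\to0}\|S'\setminus F_2\|_\rho\le\delta_1\quad\Longrightarrow\quad S'\subseteq F_2\mbox{ near }0\quad\Longrightarrow\quad\lim_{\rho\to0}\|S'\setminus F_2\|_\rho=0.$$
If \eqref{sector} failed, we could go from $S$ to $W$ in finitely many steps of size at most $\delta_1$. We would find that $W\subseteq F_2$ near $0$, against \eqref{trap1}.

\step{Step 2. For every blow-up, $A_1$ is a half-plane.} Let $\mathcal M$ be the set of $\mu>0$ such that $\mu F_1\subseteq F_2$ near $0$. Note that $\mu F_1\subseteq W$, and that $H_{\mu F_1}\le\mu^{-s}\lambda_1$ near $0$. Since $\lambda_1<\lambda_2$, Proposition~\ref{P:comp} at a fixed small scale shows that $1$ is an interior point of $\mathcal M$. Let $I$ be the component of the interior of $\mathcal M$ that contains $1$. Then $\mu A_1\subseteq A_2$ for all positive $\mu\in\overline I$.

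Let $\Gamma:=\bigcup_{\mu>0}\mu A_1$. We claim that
\begin{equation}\label{hull}
\inf_{\mu>0}\|\Gamma\setminus\mu A_2\|=0.
\end{equation}
If $I=(0,\infty)$, then $\Gamma\subseteq A_2$. Otherwise $I$ has an endpoint $\mu_*\in(0,\infty)$. If $\mu_*A_1\ne A_2$, then \eqref{small} holds for $G=\mu F_1$, at a scale $\rho_j$ with $j$ large and for all $\mu$ near $\mu_*$. This makes $\mu_*$ an interior point of $\mathcal M$, which is absurd. So $\mu_*A_1=A_2\supseteq\mu A_1$ for all $\mu\in I$. It follows that $\mu A_1$ is monotone in $\mu\in(0,\infty)$. Hence it increases to $\Gamma$ as $\mu\to0$ or as $\mu\to\infty$, and \eqref{hull} follows from $A_1\subseteq A_2$.

By \eqref{hull}, $\liminf_{\rho\to0}\|\Gamma\setminus F_2\|_\rho=0$. Step 1 then shows that the sector $\Gamma$ has opening at most $\pi$. So $A_1\subseteq P:=\{x_2>m_0x_1\}$ for some $m_0$.

Suppose that $A_1\ne P$. We apply Proposition~\ref{P:comp} in the direction $-e_2$, at scale $1$, with $E=(F_1/\rho_j)^c$ and $G=\{x_2<m_0x_1+\eta\}$. Here $H_G=0$ and $H_E\ge-\lambda_1\rho_j^s$. As $j\to\infty$ and $\eta\downarrow0$ we have $\|G\setminus E\|\to0$ and $\|E\setminus G\|\to\|P\setminus A_1\|>0$. We conclude that $F_1$ misses a neighborhood of $0$, against \eqref{trap1}. Hence $A_1=P$.

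\step{Step 3. The quantity $g(\rho):=(\lambda_2-\lambda_1)\rho^s+\|F_2\setminus F_1\|_\rho$ tends to $0$ with $\rho$.} Otherwise there is a blow-up with $A_1=P\subsetneq A_2$. Proposition~\ref{P:comp} then gives $P'\subseteq F_2$ near $0$, for every half-plane $P'\subseteq W$ with $0\in\partial P'$ that is close enough to $P$. The union of two such half-planes contradicts Step 1.

\step{Step 4. Conclusion.} Since $g$ is positive and continuous and tends to $0$, there are $\rho_j\to0$ such that
\begin{equation}\label{max}
g(\rho)\le\gamma_j:=g(\rho_j)\qquad\mbox{for all }\rho\le\rho_j.
\end{equation}
Let $F_i^j:=F_i/\rho_j$. By Step 2 and symmetry, we may assume that $F_1^j\to\{x_2>m_0x_1\}$ with $0\le m_0\le m$. For $\alpha,\eta\ge0$ set
$$G_j(\alpha,\eta):=R_{\alpha\gamma_j}F_1^j+\eta\gamma_je_2,$$
where $R_\beta$ is the clockwise rotation by the angle $\beta$. In what follows the parameters are fixed first and $j$ is then taken large. The sets $G_j$ are epigraphs with a uniform Lipschitz constant, and they decrease as $\eta$ increases.

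If $\eta>0$, then $G_j(\alpha,\eta)\cap B_1\subseteq W$. Indeed, at the points $y\in F_1^j$ with $\alpha|y|\le c\eta$, the translation compensates for the rotation. The remaining points of $F_1^j\cap B_2$ stay at a positive distance from the right edge of $W$, which is the only edge through which a small clockwise rotation can leave $W$.

For $r\in(0,1]$ we have
\begin{gather}
\|G_j(\alpha,\eta)\,\Delta\,G_j(\alpha',\eta')\|_r\le C\gamma_j\big(|\alpha-\alpha'|+|\eta-\eta'|/r\big),\label{E1}\\
\|(G_j(\alpha,0)\setminus F_1^j)\cap B_r\|_r=\|(F_1^j\setminus G_j(\alpha,0))\cap B_r\|_r\ge c\alpha\gamma_j.\label{E2}
\end{gather}
The first is a layer estimate. For the second, note that on each circle centered at $0$ the set $F_1^j$ contains an arc and omits an arc of a fixed angular size. A small rotation by $\beta$ therefore adds to it, and removes from it, sets of equal angular measure, at least $\beta$.

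Call $\alpha\ge0$ \emph{admissible} if there is $r\in(0,1]$ such that, for each $\eta>0$, we have $G_j(\alpha,\eta)\cap B_r\subseteq F_2^j$ for all large $j$. In this case \eqref{max}, \eqref{E1} and \eqref{E2} give
$$\gamma_j\ge\|F_2^j\setminus F_1^j\|_r\ge\gamma_j(c\alpha-C\eta/r).$$
So the supremum $\alpha_*$ of the admissible numbers is finite.

It is also positive. Indeed, by \eqref{E1}, the set $G=G_j(\alpha,\eta)$ satisfies
$$\|G\setminus F_2^j\|\le C(\alpha+\eta)\gamma_j,\qquad(\lambda_2-\lambda_1)\rho_j^s+\|F_2^j\setminus G\|\ge\gamma_j-C(\alpha+\eta)\gamma_j.$$
So Proposition~\ref{P:comp} applies at scale $1$, with $E=F_2^j$, when $\alpha$ and $\eta$ are small.

Finally, let $\sigma,\tau>0$ be small, and let $\alpha>\alpha_*-\sigma$ be admissible with radius $r$. Set $G:=G_j(\alpha_*+\sigma,\eta)$, where $0<\eta\le\alpha_*r$. The set $G_j(\alpha,\eta)\setminus F_2^j$ lies outside $B_r$ and outside $F_1^j$. Hence, by \eqref{E1},
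$$\|G\setminus F_2^j\|_{\tau r}\le C\sigma\gamma_j+C\tau^s\|G_j(\alpha,\eta)\setminus F_1^j\|_r\le C(\sigma+\tau^s\alpha_*)\gamma_j.$$
On the other hand, by \eqref{E2},
$$\|F_2^j\setminus G\|_{\tau r}\ge\|F_1^j\setminus G_j(\alpha_*+\sigma,0)\|_{\tau r}\ge c\alpha_*\gamma_j.$$
For small $\sigma$ and $\tau$, Proposition~\ref{P:comp} gives $G\cap B_{\tau r/2}\subseteq F_2^j$ for large $j$. Thus $\alpha_*+\sigma$ is admissible, which is the desired contradiction.
\end{proof}

\section{An example with infinite negative curvature and proof of Theorem \ref{T:ex}}\label{S8}

Let $n=3$ and $\alpha:=s/2$, and let $(r,\vartheta)$ be polar coordinates for $x'\in\R^2$. Set
$$\Lc f(x'):=\int_{\R^2}\frac{2f(x')-f(x'+y')-f(x'-y')}{|y'|^{3+s}}\,dy'.$$

\begin{lemma}\label{L:lin}
Suppose that $|D^jf|\le Cr^{1+\alpha-j}$ near $0$ for $j=0,1,2$, and that $|f|\le C(1+r)^{1+\beta}$ for some $\beta<s$. If $F$ coincides with the epigraph of $f$ near $0$, then $H_F=-\Lc f+O(1)$ at $(x',f(x'))$, as $0\ne x'\to0$.
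\end{lemma}

\begin{proof}
Changes away from $0$ only produce bounded terms. Integrating in the vertical direction, the curvature of the epigraph is
$$\int_{\R^2}\frac{\mathcal G(a(y'))+\mathcal G(a(-y'))}{|y'|^{2+s}}\,dy',\qquad a(y'):=\frac{f(x'+y')-f(x')}{|y'|},\quad\mathcal G(\tau):=\int_0^\tau\frac{d\sigma}{(1+\sigma^2)^{\frac{3+s}2}}.$$
Replacing $\mathcal G$ by the identity gives $-\Lc f$. The function $\mathcal G(\tau)-\tau$ is odd, and its derivative is $O(\tau^2)$. So the error in the numerator is at most $Cr^{3\alpha-1}|y'|$ for $|y'|<r/2$, and at most $C|y'|^{3\alpha}$ for the other small $|y'|$. Since $3\alpha>s$, the total error is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
All the functions $\zeta_i(\vartheta)$ below are smooth, with values in $[0,1]$.

Let $h_1:=r^{1+\alpha}\zeta_1$, with $\zeta_1=1$ near $\vartheta=0$. We have
$$\Lc h_1(e_1)=\Lc(r^{1+\alpha})(e_1)+2\int_{\R^2}\frac{|y'|^{1+\alpha}-h_1(y')}{|y'-e_1|^{3+s}}\,dy',$$
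and this tends to $+\infty$ as the support of $\zeta_1$ shrinks. By homogeneity, we can choose $\zeta_1$, $\vartheta_0>0$ and $C_1$ so that
$$\zeta_1=1\ \mbox{ and }\ \Lc h_1\ge r^{\alpha-s}\ \mbox{ for }|\vartheta|\le2\vartheta_0,\qquad|\Lc h_1|\le C_1r^{\alpha-s}\ \mbox{ everywhere.}$$

Next let $h_2:=r^{1+\beta}\zeta_2$, where $\zeta_2\not\equiv0$ is supported in $\{|\vartheta|<\vartheta_0\}$. As $\beta\uparrow s$, the contribution of $|y'|>2$ to $\Lc h_2$ on the unit circle tends uniformly to $-\infty$, while the rest stays bounded. We fix $\beta\in(\alpha,s)$ such that $\Lc h_2\le-2r^{\beta-s}$ everywhere. Note that $h_2\le h_1$ for $r\le1$.

Finally, take $\zeta_3=0$ for $|\vartheta|\le\vartheta_0$ and $\zeta_3=1$ for $|\vartheta|\ge2\vartheta_0$, and set
$$M:=(C_1+1)r^{\alpha-s}\zeta_3+r^{\beta-s}.$$
Multiply $M$ by a cutoff equal to $1$ near $0$, and convolve with the fundamental solution $c|x'|^{s-1}$ of $\Lc$. Let $\phi$ be the result minus its first order Taylor polynomial at $0$. Then $\Lc\phi=M$ near $0$. Since $|M|+r|\nabla M|\le Cr^{\alpha-s}$, differentiation of the potential gives $|D^j\phi|\le Cr^{1+\alpha-j}$ near $0$ for $j\le2$.

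Let $\omega$ be a bounded Lipschitz domain equal to $\{x_3>\phi\}$ near $0$. Let $F_i$ equal $\{x_3>\phi+h_i\}$ in a small ball centered at $0$, and $\omega$ outside it. Then $F_1\subseteq F_2\subseteq\omega$. By Lemma~\ref{L:lin}, for small $r>0$,
$$H_\omega\le-\tfrac12r^{\beta-s},\qquad H_{F_1}\le-\tfrac12r^{\alpha-s},\qquad H_{F_2}\ge0\ \mbox{ where }h_2>0.$$

Neither $\omega$ nor $F_1$ has an exterior ball at $0$. Indeed, suppose that $f\in\{\phi,\phi+h_1\}$ satisfied $f\ge-Cr^2$ near $0$. Then $f+2Cr^2-\eta x_1$ would have local minima at nonzero points tending to $0$ with $\eta$. At these points there would be exterior balls of a fixed radius, so the curvature would be bounded below, which is not the case. Hence $\uH_\omega(0)=-\infty$, and $H_{F_1}\le-\frac12\rho^{\alpha-s}$ in $B_\rho$ for small $\rho$.

Take $u$ as in Lemma~\ref{L:stick}, and suppose that $v$ has a limit $\ell>u(0)$ at $0$. After a vertical translation, $\ell=0$. Let $E$ be the subgraph of $v$, so that $E\subseteq\Omega$ near $0$, and let $G_i:=F_i\times\R$.

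Since $\ell=0$, the inclusion $G_1\subseteq E$ fails in every neighborhood of $0$. By Proposition~\ref{P:comp}, for all small $\rho$,
$$\|G_2\setminus E\|_\rho\ge\|G_1\setminus E\|_\rho\ge c\rho^\alpha.$$
On the other hand,
$$\|E\setminus G_2\|_\rho\le\|\Omega\setminus G_2\|_\rho+C\rho^s\le C\rho^\beta.$$
As $\beta>\alpha$, for small $\rho$ we can apply Proposition~\ref{P:comp} to $G_2^c$ and $E^c$, in the direction $-e_3$, with $\lambda=\epsilon=0$ and $U=\Omega$. We get $E\cap B_{\rho/2}\subseteq G_2$. Thus $v\le-\rho/4$ at the points of $\omega\setminus\overline{F_2}$ near $0$. These points accumulate at $0$, which contradicts $\ell=0$.
\end{proof}

\end{document}
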